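# Unfitted hybrid methods without small-cut stabilization for elliptic interface problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unfitted hybrid high-order (HHO) and hybridizable discontinuous Galerkin (HDG) methods are usually combined with a special treatment of small cut cells, such as agglomeration or polynomial extension. We show that they can be optimally accurate without any such treatment. If the cell, face and gradient polynomials have the same degree in the cut cells, the plain method converges optimally in any dimension and for any degree, uniformly with respect to the cuts and to the diffusivity contrast. For the usual mixed-order HHO method, we prove optimal convergence for all cuts in two dimensions, and we determine the sharp dependence on the contrast. The main tool is a weighted trace inequality that remains uniform on arbitrarily thin sub-cells.

## 1 Introduction

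Unfitted methods discretize an interface problem on a mesh that ignores the interface [16]. A cell of size $h$ may then be split into a large part and an arbitrarily small or thin part $K$. On $K$, the discrete trace inequality
$$\|q\|_{\partial K}\le C h^{-1/2}\|q\|_K \tag{1.1}$$
for polynomials $q$ holds only with an unbounded constant. For conforming elements the damage is real, since Nitsche's method with a penalty adapted to this constant can produce diverging errors [19]. The established remedies are the ghost penalty [3], cell agglomeration [17] and aggregated spaces [2]; least-squares terms are an alternative for $C^1$ splines [12]. See [20] for a survey and [7] for a recent degree-explicit analysis.

Hybrid methods, such as HDG [10] and the closely related HHO methods [8, 11], attach polynomials to the cells and to the faces of the mesh. Unfitted HDG methods were proposed in [14]. Unfitted HHO methods were analyzed in [4, 5], where (1.1) is restored by agglomeration. Burman, Ern and Mottier [6] replaced agglomeration by a polynomial extension from well-cut neighbors. They also ran their two-dimensional code with this treatment switched off, observed nearly optimal errors, and noted the absence of a supporting theory. This raises a basic question: does the accuracy of hybrid methods require any treatment of small cuts?

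Little has been proved in this direction. Lew and Negri [18] established optimal convergence of a piecewise affine, discontinuous Galerkin immersed boundary method in two dimensions, by means of an interpolant that exploits the discontinuities. Cut-independent estimates for related HDG schemes are stated in [15] for flat interfaces or continuous solutions. Their proof invokes (1.1) on both sides of each cut (Lemma 3.1 of the arXiv version), which fails on a sliver already for $q=1$.

In the present work, we analyze the method of [4, 6] with no agglomeration, no extension and no added penalty. The cell polynomials have degree $k+1$, the diffusivities are $\kappa_1\le\kappa_2$, and the error is measured with the reconstructed gradient. There are three results.

1. Suppose that the face and gradient polynomials also have degree $k+1$ in the cut cells. Then the error is $O(h^{k+1})$ in any dimension, uniformly in the cuts and in the contrast (Theorem 4.7). This covers the equal-order HDG method, as well as the HHO method with these degrees raised only in the cut cells.
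2. In two dimensions, the unmodified mixed-order method tested in [6] has error $O\big(h^{k+1}(1+(h\kappa_2/\kappa_1)^{1/2})\big)$ for all cuts (Theorem 5.1).
3. The contrast factor in this bound is attained (Proposition 5.2). For the accuracy of the two-dimensional mixed-order method, a small-cut treatment is therefore needed only when $\kappa_2/\kappa_1\gg h^{-1}$.

The idea is as follows. Every sub-cell $K$ is the subgraph of a Lipschitz function over a face of its cell. If $z$ is the normalized height above that face, then
$$\|z\,q\|_{\partial K}\le C h^{-1/2}\|z^{1/2}q\|_K \tag{1.2}$$
with a constant independent of the cut. We correct a standard polynomial approximation by a term $z\,q$ so as to match moments on $K$. This device is familiar from Radau-type projections on simplices [9]. The new point is that, by (1.2), it is stable on every sub-cell. The moment conditions cancel the terms that would otherwise require (1.1). A separate one-sided inequality handles the faces shared by two cut cells.

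Our results concern the discretization error, for fixed $k$, exact integration, and meshes of simplices or parallelepipeds. They do not bound the condition number, which small cuts can still degrade [1, 20]. The unmodified mixed-order method in three dimensions remains open.

Section 2 states the model problem and Section 3 the methods. Section 4 contains the main error analysis, and Section 5 treats the mixed-order method. The analysis tools are proved in Section 6.

## 2 Model problem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a polyhedral domain, split into two subdomains $\Omega_1,\Omega_2$ by a $C^1$ interface $\Gamma$ that does not meet $\partial\Omega$. The unit normal $\mathbf n_\Gamma$ points into $\Omega_2$. We write $v_i:=v|_{\Omega_i}$ and $[\![v]\!]:=v_1-v_2$ on $\Gamma$. The $L^2(X)$ inner product and norm are $(\cdot,\cdot)_X$ and $\|\cdot\|_X$.

Given constants $0<\kappa_1\le\kappa_2$ and data $f\in L^2(\Omega)$, $g_D\in H^{1/2}(\Gamma)$, $g_N\in L^2(\Gamma)$, let $u$ be the weak solution of
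$$
\begin{aligned}
-\nabla\!\cdot\boldsymbol\sigma_i&=f,\quad \boldsymbol\sigma_i:=\kappa_i\nabla u_i &&\text{in }\Omega_i,\\
[\![u]\!]&=g_D,\quad [\![\boldsymbol\sigma]\!]\cdot\mathbf n_\Gamma=g_N&&\text{on }\Gamma,\\
u&=0&&\text{on }\partial\Omega .
\end{aligned}\tag{2.1}
$$
Fix $k\ge0$. We assume throughout that $u_i\in H^s(\Omega_i)$ with $s\in(\frac32,k+2]$. We denote by $\tilde u_i$ the Stein extension of $u_i$ to $\mathbb R^d$ [21].

## 3 Unfitted hybrid methods

### 3.1 Unfitted meshes

Let $\mathcal T$ be a matching mesh of $\Omega$ made of open simplices or parallelepipeds. Each cell $T$ has diameter $h_T\le h$ and outward normal $\mathbf n_T$, and contains a ball of radius $\varrho h_T$. For a cell $T$ and a face $F$, set
$$T^i:=T\cap\Omega_i,\qquad T^\Gamma:=T\cap\Gamma,\qquad F^i:=F\cap(\overline{\Omega_i}\setminus\Gamma),$$
and let $(\partial T)^i$ be the union of the sub-faces $F^i\subset\partial T$. A cell is *cut* if $T^\Gamma\neq\emptyset$. The cut cells form the set $\mathcal T^\Gamma$, and $\mathcal P$ is the set of pairs $(T,i)$ with $T^i\ne\emptyset$.

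**Assumption 3.1.**

(i) $\Gamma$ meets the mesh faces in a set of zero $(d-1)$-dimensional measure, and no cut cell has a face on $\partial\Omega$.

(ii) For every cut cell $T$, there are a unit vector $\boldsymbol\nu_T$ and a $\lambda_0$-Lipschitz function $\rho_T:\mathbb R^d\to\mathbb R$ with the following property. On $T$ and on the cells sharing a face with $T$, the function $\varphi_T(x):=\boldsymbol\nu_T\cdot x-\rho_T(x)$ is negative in $\Omega_1$, zero on $\Gamma$, and positive in $\Omega_2$.

The constant $\lambda_0>0$ depends only on $d$ and $\varrho$ and is fixed in Section 6. Since $\Gamma$ is $C^1$, (ii) holds for $h$ small enough. Nothing is assumed on the size, shape or connectedness of the sub-cells. Up to null sets, $\partial(T^i)=(\partial T)^i\cup T^\Gamma$.

### 3.2 Unfitted spaces

Choose degrees $\ell_T,\ell_F\in\{k,k+1\}$ for the cells and faces, with $\ell_T\le\ell_F$ whenever $F\subset\partial T$. An element $\hat v$ of the discrete space $\hat U_h$ consists of polynomials
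$$v_{T^i}\in\mathbb P^{k+1}(T^i),\qquad v_{F^i}\in\mathbb P^{\ell_F}(F^i)$$
on the nonempty sub-cells and sub-faces, with $v_{F^i}=0$ on $\partial\Omega$. We write $v_{(\partial T)^i}$ for the collection of face components on $(\partial T)^i$, and $[\![v_T]\!]:=v_{T^1}-v_{T^2}$ on $T^\Gamma$. We consider two settings.

- **(E)** *Equal order in the cut cells:* $\ell_T=k+1$ for all $T\in\mathcal T^\Gamma$.
- **(M)** *Mixed order:* $\ell_T=\ell_F=k$ for all cells and faces.

Setting (M) gives the method of [6] with no cell flagged as ill-cut. Setting (E) includes the HDG method with degree $k+1$ everywhere. Its cheapest instance differs from (M) only on the cut cells and their faces.

### 3.3 Local reconstruction and stabilization

Let $\Pi$ be the $L^2(F^i)$-orthogonal projection onto $\mathbb P^{\ell_F}(F^i)$, applied on each sub-face, and set
$$S_{T^i}(\hat v):=v_{(\partial T)^i}-\Pi v_{T^i}.$$
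For $g\in L^2(\Gamma)$, the reconstructed gradient $\mathbf G_{T^i}(\hat v;g)\in\mathbb P^{\ell_T}(T^i)^d$ is defined, as in [4], by
$$
(\mathbf G_{T^i}(\hat v;g),\mathbf q)_{T^i}=(\nabla v_{T^i},\mathbf q)_{T^i}+(v_{(\partial T)^i}-v_{T^i},\mathbf q\cdot\mathbf n_T)_{(\partial T)^i}-\delta_{i1}([\![v_T]\!]-g,\mathbf q\cdot\mathbf n_\Gamma)_{T^\Gamma}\tag{3.1}
$$
for all $\mathbf q\in\mathbb P^{\ell_T}(T^i)^d$. Since $\ell_T\le\ell_F$, the difference in the second term can be replaced by $S_{T^i}(\hat v)$. We write $\mathbf G_{T^i}(\hat v):=\mathbf G_{T^i}(\hat v;0)$. The stabilization is the usual one:
$$
s_h(\hat v,\hat w;g):=\sum_{(T,i)\in\mathcal P}\kappa_ih_T^{-1}(S_{T^i}(\hat v),S_{T^i}(\hat w))_{(\partial T)^i}+\sum_{T\in\mathcal T^\Gamma}\kappa_1h_T^{-1}([\![v_T]\!]-g,[\![w_T]\!])_{T^\Gamma}.
$$

### 3.4 Discrete problem

The discrete solution $\hat u_h\in\hat U_h$ satisfies, for all $\hat w\in\hat U_h$,
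$$
\sum_{(T,i)\in\mathcal P}\kappa_i(\mathbf G_{T^i}(\hat u_h;g_D),\mathbf G_{T^i}(\hat w))_{T^i}+s_h(\hat u_h,\hat w;g_D)=\ell_h(\hat w),\tag{3.2}
$$
where
$$\ell_h(\hat w):=\sum_{(T,i)\in\mathcal P}(f,w_{T^i})_{T^i}+\sum_{T\in\mathcal T^\Gamma}(g_N,w_{T^2})_{T^\Gamma}.$$
All cell unknowns can be eliminated cell by cell.

Define the consistency error
$$\Phi(\hat w):=\sum_{(T,i)\in\mathcal P}(\boldsymbol\sigma_i,\mathbf G_{T^i}(\hat w))_{T^i}-\ell_h(\hat w).$$
The following identity is standard; compare [4, 6].

**Lemma 3.2 (Preparatory identity).** *For each $(T,i)\in\mathcal P$, choose any $\boldsymbol\tau\in\mathbb P^{\ell_T}(T^i)^d$ and set $\mathbf e:=\boldsymbol\sigma_i-\boldsymbol\tau$. Then $\Phi=\sum_{\mathcal P}\Phi_{T,i}$, where*
$$
\Phi_{T,i}(\hat w):=(\mathbf e,\mathbf G_{T^i}(\hat w)-\nabla w_{T^i})_{T^i}-(\mathbf e\cdot\mathbf n_T,w_{(\partial T)^i}-w_{T^i})_{(\partial T)^i}+\delta_{i1}(\mathbf e\cdot\mathbf n_\Gamma,[\![w_T]\!])_{T^\Gamma}.\tag{3.3}
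$$

*Proof.* Green's formula holds for smooth fields on each sub-cell, which is a Lipschitz subgraph (Section 6.1). It extends to $\boldsymbol\sigma_i$ by density, since $\boldsymbol\sigma_i\in H^{s-1}(\Omega_i)^d$ with $s-1>\frac12$ and $\nabla\!\cdot\boldsymbol\sigma_i\in L^2(\Omega_i)$. The face unknowns are single-valued and vanish on $\partial\Omega$. Hence (2.1) gives
$$
\ell_h(\hat w)=\sum_{\mathcal P}\Big\{(\boldsymbol\sigma_i,\nabla w_{T^i})_{T^i}+(\boldsymbol\sigma_i\cdot\mathbf n_T,w_{(\partial T)^i}-w_{T^i})_{(\partial T)^i}-\delta_{i1}(\boldsymbol\sigma_1\cdot\mathbf n_\Gamma,[\![w_T]\!])_{T^\Gamma}\Big\}.
$$
This is the claim for $\boldsymbol\tau=\mathbf 0$. By (3.1), the expression (3.3) does not depend on $\boldsymbol\tau$. ∎

## 4 Stability, consistency, and error estimate

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d,k,s,\varrho$. In bounds involving norms of $u_i$ over $\Omega_i$, the constant may also depend on $\Omega_1,\Omega_2$. It never depends on $h$, on $\kappa_1,\kappa_2$, or on how $\Gamma$ cuts the mesh.

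### 4.1 Analysis tools

The next three lemmas are proved in Section 6. The third is used only in Section 5.

**Lemma 4.1 (Projection on a sub-cell).** *Let $T\in\mathcal T^\Gamma$, $i\in\{1,2\}$ and $t\in(\frac12,k+2]$. There is a linear map $J_{T^i}:H^t(T)\to\mathbb P^{k+1}(T^i)$ that preserves $\mathbb P^{k+1}$ and satisfies*
$$(v-J_{T^i}v,q)_{T^i}=0\qquad\forall q\in\mathbb P^k,\tag{4.1}$$
$$\|v-J_{T^i}v\|_{T^i}+h_T^{1/2}\|v-J_{T^i}v\|_{\partial(T^i)}\lesssim h_T^t|v|_{H^t(T)}.\tag{4.2}$$

**Lemma 4.2 (One-sided face inequality).** *Let $F$ be a face shared by two cut cells, with $F^i\ne\emptyset$. At least one of the two cells, say $T$, satisfies*
$$\|q\|_{L^1(F^i)}\lesssim h_T^{(d-2)/2}\|q\|_{T^i}\qquad\forall q\in\mathbb P^{k+1}.\tag{4.3}$$

**Lemma 4.3 ($L^2$-projection in two dimensions).** *Let $d=2$, $T\in\mathcal T^\Gamma$ and $i\in\{1,2\}$. The $L^2(T^i)$-orthogonal projection $\Pi^k_{T^i}$ onto $\mathbb P^k$ satisfies*
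$$\|\psi-\Pi^k_{T^i}\psi\|_{\partial(T^i)}\lesssim h_T^{k+3/2}|\psi|_{W^{k+1,\infty}(T)}\qquad\forall\psi\in W^{k+1,\infty}(T).$$

We call a sub-cell $T^i$ *large* if it contains a ball of radius $\gtrsim h_T$. Uncut cells are large. On a large sub-cell, polynomials of degree at most $k+1$ satisfy
$$\|q\|_{L^\infty(T)}\lesssim h_T^{-d/2}\|q\|_{T^i},\tag{4.4}$$
so that (1.1) holds there. Testing (3.1) with $\mathbf G_{T^i}(\hat v;g)-\nabla v_{T^i}$ then gives
$$
\|\mathbf G_{T^i}(\hat v;g)-\nabla v_{T^i}\|_{T^i}\lesssim h_T^{-1/2}\big(\|S_{T^i}(\hat v)\|_{(\partial T)^i}+\delta_{i1}\|[\![v_T]\!]-g\|_{T^\Gamma}\big).\tag{4.5}
$$

We also use the $L^2(T)$-orthogonal projection $\pi_T$ onto $\mathbb P^{k+1}$ over the whole cell, with its standard approximation properties [13].

### 4.2 Stability and well-posedness

We work in the energy norm of the method. Let $\|\hat w\|_h^2:=\sum_T\|\hat w\|_{h,T}^2$, where
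$$
\|\hat w\|_{h,T}^2:=\sum_{i}\kappa_i\Big\{\|\mathbf G_{T^i}(\hat w)\|_{T^i}^2+h_T^{-1}\|S_{T^i}(\hat w)\|_{(\partial T)^i}^2\Big\}+\kappa_1h_T^{-1}\|[\![w_T]\!]\|_{T^\Gamma}^2 .
$$
The corresponding error measure is
$$
\begin{aligned}
\mathcal E(\hat v)^2:={}&\sum_{\mathcal P}\kappa_i\Big\{\|\nabla u_i-\mathbf G_{T^i}(\hat v;g_D)\|_{T^i}^2+h_T^{-1}\|S_{T^i}(\hat v)\|_{(\partial T)^i}^2\Big\}\\
&+\sum_{\mathcal T^\Gamma}\kappa_1h_T^{-1}\|[\![v_T]\!]-g_D\|_{T^\Gamma}^2 .
\end{aligned}
$$
Set $\|\Phi\|_*:=\sup_{\hat w\neq0}|\Phi(\hat w)|/\|\hat w\|_h$.

**Lemma 4.4 (Stability).** *$\|\cdot\|_h$ is a norm, problem (3.2) is well posed, and*
$$\mathcal E(\hat u_h)\le2\,\mathcal E(\hat v)+\|\Phi\|_*\qquad\forall\hat v\in\hat U_h.\tag{4.6}$$

*Proof.* If $\|\hat w\|_h=0$, then (3.1) gives $\nabla w_{T^i}=\mathbf 0$. Since the stabilization terms vanish and $\Omega$ is connected, all components of $\hat w$ equal one constant, which is zero by the boundary condition. The bilinear form in (3.2) is the inner product of this norm, so the problem is well posed.

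Define
$$D(\hat v,\hat w):=\sum_{\mathcal P}\kappa_i(\nabla u_i-\mathbf G_{T^i}(\hat v;g_D),\mathbf G_{T^i}(\hat w))_{T^i}-s_h(\hat v,\hat w;g_D).$$
Then $|D(\hat v,\hat w)|\le\mathcal E(\hat v)\|\hat w\|_h$, and (3.2) reads
$$D(\hat u_h,\hat w)=\Phi(\hat w).\tag{4.7}$$
For $\hat w:=\hat u_h-\hat v$ we obtain $\|\hat w\|_h^2=D(\hat v,\hat w)-\Phi(\hat w)$. Thus $\|\hat w\|_h\le\mathcal E(\hat v)+\|\Phi\|_*$, and the triangle inequality gives (4.6). ∎

### 4.3 Interpolation operator

On a sliver, the reconstruction amplifies boundary mismatches without bound. As in [18], the interpolant must therefore use the freedom offered by the discontinuous spaces. Set
$$\epsilon_T^2:=\sum_{i:\,T^i\ne\emptyset}\kappa_ih_T^{2(s-1)}|\tilde u_i|^2_{H^s(T)}.$$

**Lemma 4.5 (Approximation).** *In both settings (E) and (M), there is $\hat v\in\hat U_h$ with $\mathcal E(\hat v)^2\lesssim\sum_T\epsilon_T^2$.*

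*Proof.* (1) *Cell components.* Let $\eta_T:=\tilde u_2-\pi_T\tilde u_2$ if $T^2\ne\emptyset$, and $\eta_T:=\tilde u_1-\pi_T\tilde u_1$ otherwise. Since $\kappa_1\le\kappa_2$, for all $(T,i)\in\mathcal P$,
$$\kappa_i\big(\|\nabla\eta_T\|_T^2+h_T^{-1}\|\eta_T\|_{\partial T}^2\big)\lesssim\epsilon_T^2.\tag{4.8}$$
Define $\zeta_{T,i}:=\tilde u_i-\eta_T$ on $T$. The same function is subtracted on both sides of the interface, so $\zeta_{T,1}-\zeta_{T,2}=g_D$ on $T^\Gamma$.

If $T$ is uncut or $i=2$, then $\zeta_{T,i}=\pi_T\tilde u_i$ is a polynomial, and we set $v_{T^i}:=\zeta_{T,i}$. If $T$ is cut, we set $v_{T^1}:=J_{T^1}\zeta_{T,1}$. In that case $\zeta_{T,1}-v_{T^1}=(I-J_{T^1})(\tilde u_1-\tilde u_2)$. By (4.2), for all $(T,i)\in\mathcal P$,
$$\kappa_ih_T^{-1}\|\zeta_{T,i}-v_{T^i}\|^2_{\partial(T^i)}\lesssim\epsilon_T^2.\tag{4.9}$$
Moreover,
$$[\![v_T]\!]-g_D=v_{T^1}-\zeta_{T,1}\quad\text{on }T^\Gamma.\tag{4.10}$$

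(2) *Face components.* For each nonempty interior sub-face $F^i$, call one adjacent cell $T$ the *receiver* and the other cell $T'$ the *donor*. If one of the cells is uncut, the receiver is an uncut cell. If both are cut, the receiver is a cell satisfying (4.3). Set $v_{F^i}:=\Pi\zeta_{T',i}$. Then
$$v_{(\partial T)^i}=\Pi(\zeta_{T,i}+j_{T,i})\qquad\forall(T,i)\in\mathcal P,$$
where, on each face $F$ of $T$,

- $j_{T,i}:=0$ if $T$ is the donor,
- $j_{T,i}:=\eta_T-\eta_{T'}$ if $T$ is the receiver,
- $j_{T,i}:=\eta_T$ if $F\subset\partial\Omega$.

By (4.8), $\kappa_ih_T^{-1}\|j_{T,i}\|_F^2\lesssim\epsilon_T^2+\epsilon_{T'}^2$, without the last term on boundary faces.

We claim that, for all $\mathbf q\in\mathbb P^{\ell_T}(T^i)^d$,
$$|(j_{T,i},\mathbf q\cdot\mathbf n_T)_{F^i}|\lesssim h_T^{-1/2}\|j_{T,i}\|_F\|\mathbf q\|_{T^i}.\tag{4.11}$$
If $T$ is uncut, this follows from (1.1). If $T$ is cut and is the receiver, then $T'$ is cut as well, and $j_{T,i}=\pi_{T'}\tilde u_2-\pi_T\tilde u_2$ is a polynomial on the whole face $F$. Hence $\|j_{T,i}\|_{L^\infty(F)}\lesssim h_T^{-(d-1)/2}\|j_{T,i}\|_F$, and (4.3) gives (4.11).

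(3) *Reconstructed gradient.* We have
$$(\mathbf G_{T^i}(\hat v;g_D),\mathbf q)_{T^i}=(\nabla\zeta_{T,i},\mathbf q)_{T^i}+(j_{T,i},\mathbf q\cdot\mathbf n_T)_{(\partial T)^i}.\tag{4.12}$$
This is immediate if $T$ is uncut or $i=2$. If $T$ is cut and $i=1$, then (3.1), (4.10) and Green's formula give (4.12) with the additional term $(\zeta_{T,1}-v_{T^1},\nabla\!\cdot\mathbf q)_{T^1}$. This term vanishes by (4.1), since $\nabla\!\cdot\mathbf q\in\mathbb P^k$.

From (4.11) and (4.12),
$$\|\nabla u_i-\mathbf G_{T^i}(\hat v;g_D)\|_{T^i}\lesssim\|\nabla(\tilde u_i-\pi_T\tilde u_i)\|_T+\|\nabla\eta_T\|_T+h_T^{-1/2}\sum_{F:\,\emptyset\neq F^i\subset\partial T}\|j_{T,i}\|_F.$$
Finally, $S_{T^i}(\hat v)=\Pi(\zeta_{T,i}-v_{T^i}+j_{T,i})$. Together with (4.8)–(4.10), this bounds every term of $\mathcal E(\hat v)$. ∎

### 4.4 Consistency

**Lemma 4.6 (Consistency).** *The bound $|\Phi_{T,i}(\hat w)|\lesssim\epsilon_T\|\hat w\|_{h,T}$ holds on the uncut cells in both settings, and on the cut cells in setting (E).*

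*Proof.* If $T$ is uncut, let $\boldsymbol\tau$ be the $L^2(T)$-projection of $\boldsymbol\sigma_i$ onto $\mathbb P^k(T)^d$. If $T$ is cut, let $\boldsymbol\tau:=J_{T^i}(\kappa_i\nabla\tilde u_i)$ componentwise, which is admissible because $\ell_T=k+1$. In both cases, $(\mathbf e,\nabla w_{T^i})_{T^i}=0$ and
$$\|\mathbf e\|_{T^i}+h_T^{1/2}\|\mathbf e\|_{\partial(T^i)}\lesssim\kappa_i^{1/2}\epsilon_T .$$
For cut cells, this is Lemma 4.1 with $t=s-1$. In view of (3.3), it remains to show that
$$\kappa_i^{1/2}h_T^{-1/2}\|w_{(\partial T)^i}-w_{T^i}\|_{(\partial T)^i}\lesssim\|\hat w\|_{h,T}.$$
On a cut cell, all faces have degree $k+1$, so that $w_{(\partial T)^i}-w_{T^i}=S_{T^i}(\hat w)$. On an uncut cell, the two differ by $(I-\Pi)w_{T^i}$. The norm of this term is $\lesssim h_T^{1/2}\|\nabla w_{T^i}\|_T$, and (4.5) concludes. ∎

### 4.5 Error estimate

As usual in HHO methods, define the potential reconstruction $R_{T^i}\in\mathbb P^{k+1}(T^i)$, up to a constant, by
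$$(\nabla R_{T^i}-\mathbf G_{T^i}(\hat u_h;g_D),\nabla q)_{T^i}=0\qquad\forall q\in\mathbb P^{k+1}.$$

**Theorem 4.7 (Error estimate).** *Let $d\ge2$ and $k\ge0$, and let Assumption 3.1 hold. Assume that $u_i\in H^s(\Omega_i)$ with $s\in(\frac32,k+2]$. In setting (E),*
$$
\mathcal E(\hat u_h)+\Big\{\sum_{\mathcal P}\kappa_i\|\nabla(u_i-R_{T^i})\|_{T^i}^2\Big\}^{1/2}\lesssim\Big\{\sum_{T\in\mathcal T}\epsilon_T^2\Big\}^{1/2}\lesssim h^{s-1}\sum_{i=1}^2\kappa_i^{1/2}\|u_i\|_{H^s(\Omega_i)},
$$
*with constants independent of the cuts and of $\kappa_1,\kappa_2$.*

*Proof.* The bound on $\mathcal E(\hat u_h)$ follows from Lemmas 4.4, 4.5 and 4.6. Since $\nabla R_{T^i}$ is the orthogonal projection of $\mathbf G_{T^i}(\hat u_h;g_D)$ onto $\nabla\mathbb P^{k+1}$,
$$\|\nabla(u_i-R_{T^i})\|_{T^i}\le\|\nabla(\tilde u_i-\pi_T\tilde u_i)\|_T+\|\nabla u_i-\mathbf G_{T^i}(\hat u_h;g_D)\|_{T^i}.$$
The last inequality of the theorem follows from the boundedness of the extensions. ∎

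This is the estimate obtained with agglomeration in [4] and with polynomial extension in [6], with $R_{T^i}$ in place of the cell unknown $u_{T^i}$. By (4.5), one may keep $u_{T^i}$ on all large sub-cells.

## 5 The mixed-order method in two dimensions

In setting (M), the operator $J_{T^i}$ cannot be applied to the flux, because its degree is too high. In addition, the stabilization does not see the highest-degree part of the cell traces. In two dimensions, Lemma 4.3 resolves both difficulties. Set $M_i:=\|u_i\|_{W^{k+2,\infty}(\Omega_i)}$.

### 5.1 Error estimate

**Theorem 5.1 (Mixed-order error estimate).** *Let $d=2$ and $k\ge0$, let Assumption 3.1 hold, and assume that $M_1,M_2<\infty$. In setting (M), for all cuts,*
$$
\mathcal E(\hat u_h)\lesssim h^{k+1}\Big\{\kappa_1^{1/2}M_1+\Big(1+\big(h\kappa_2/\kappa_1\big)^{1/2}\Big)\kappa_2^{1/2}M_2\Big\}.
$$

*Proof.* We use Lemmas 4.4–4.6 with $s=k+2$. The cut cells lie within distance $h$ of $\Gamma$, so that $\sum_{\mathcal T^\Gamma}h_T^2\lesssim h$. It therefore suffices to prove that, on every cut cell,
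$$|\Phi_{T,i}(\hat w)|\lesssim\kappa_i\kappa_1^{-1/2}M_ih_T^{k+2}\|\hat w\|_{h,T}.\tag{5.1}$$

(1) *Reduction to one moment per edge.* Take $\boldsymbol\tau:=\Pi^k_{T^i}\boldsymbol\sigma_i$ in (3.3). The volume term vanishes, and $\boldsymbol\tau\cdot\mathbf n_T$ has degree $k$ on each edge. Thus
$$
\Phi_{T,i}(\hat w)=-(\mathbf e\cdot\mathbf n_T,S_{T^i}(\hat w))_{(\partial T)^i}+\delta_{i1}(\mathbf e\cdot\mathbf n_\Gamma,[\![w_T]\!])_{T^\Gamma}+(\boldsymbol\sigma_i\cdot\mathbf n_T,(I-\Pi)w_{T^i})_{(\partial T)^i}.
$$
By Lemma 4.3, the first two terms satisfy (5.1).

Let $F$ be an edge of $T$ with $F^i\ne\emptyset$. Let $p_F$ be the polynomial of degree $k+1$, monic in arc length, that is orthogonal to $\mathbb P^k$ in $L^2(F^i)$. Its zeros are simple and lie in $F$. On $F^i$,
$$(I-\Pi)w_{T^i}=(w_{T^i},p_F)_{F^i}\,\|p_F\|_{F^i}^{-2}\,p_F .$$
The Lagrange interpolant of $\kappa_i\nabla\tilde u_i\cdot\mathbf n_T$ at these zeros has pointwise error $\lesssim\kappa_iM_i|p_F|$. Hence $|(\boldsymbol\sigma_i\cdot\mathbf n_T,p_F)_{F^i}|\lesssim\kappa_iM_i\|p_F\|_{F^i}^2$, and (5.1) follows once we show that
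$$|(w_{T^i},p_F)_{F^i}|\lesssim\kappa_1^{-1/2}h_T^{k+2}\|\hat w\|_{h,T}.\tag{5.2}$$

(2) *Large sub-cells.* If a sub-cell $T^j$ is large, then (4.4) applied to $\nabla w_{T^j}$ and (4.5) give a constant $c$ such that
$$\|w_{T^j}-c\|_{L^\infty(T)}\lesssim\|\nabla w_{T^j}\|_{T^j}\lesssim\kappa_1^{-1/2}\|\hat w\|_{h,T}.\tag{5.3}$$
Since $(1,p_F)_{F^i}=0$ and $|p_F|\le h_T^{k+1}$ on $F$, this proves (5.2) when $T^i$ is large.

(3) *Thin sub-cells.* Write $T^i=\{0<x<1,\ 0<z<\gamma(x)\}$ in the reference coordinates of Section 6.1. If $\max\gamma>\frac12$, then $T^i$ is large by (6.3). We may thus assume that $\gamma\le\frac12$. The other sub-cell then contains the part of $T$ where $z>\frac12$, so it is large. Applying (5.3) to it and using the jump penalty, we find $c$ such that
$$\|w_{T^i}-c\|_{T^\Gamma}\lesssim h_T^{1/2}\kappa_1^{-1/2}\|\hat w\|_{h,T}.\tag{5.4}$$

We next construct a divergence-free field with normal trace $p_F$. Let $\xi:=x$ if the reference cell is the square, and $\xi:=x/(1-z)$ if it is the triangle. The set $(\partial T)^i$ lies in the three edges $\{z=0\}$, $\{\xi=0\}$, $\{\xi=1\}$. Let $P$ be an antiderivative of $p_F$ with respect to arc length that vanishes at an endpoint of $F$ where $z=0$. View $P$ as a function of $\xi$ on the first edge and of $z$ on the other two. According to which edge $F$ is, set
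$$\chi:=P(\xi),\qquad\chi:=(1-\xi)P(z),\qquad\text{or}\qquad\chi:=\xi P(z).$$
Multiply $\chi$ by a fixed smooth function of $z$ that equals one for $z\le\frac12$ and zero for $z\ge\frac34$. For the appropriate sign, the field $\boldsymbol\psi:=\pm\operatorname{curl}\chi$, computed in physical coordinates, has the following properties:

- $\nabla\!\cdot\boldsymbol\psi=0$;
- $\boldsymbol\psi\cdot\mathbf n_T=p_F$ on $F^i$, and $\boldsymbol\psi\cdot\mathbf n_T=0$ on the rest of $(\partial T)^i$;
- $\|\boldsymbol\psi\|_{L^\infty(T)}\lesssim h_T^{k+1}$ and $|\boldsymbol\psi|_{W^{k+1,\infty}(T)}\lesssim1$.

Let $\mathbf n$ be the outward normal of $T^i$ and $\mathbf q:=\Pi^k_{T^i}\boldsymbol\psi$. Green's formula gives
$$(w_{T^i},p_F)_{F^i}=(w_{T^i}-c,p_F)_{F^i}=(\mathbf q,\nabla w_{T^i})_{T^i}-(\boldsymbol\psi\cdot\mathbf n,w_{T^i}-c)_{T^\Gamma}.$$
The last term satisfies (5.2) by (5.4). By (3.1), the remaining term equals
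$$(\mathbf q,\mathbf G_{T^i}(\hat w))_{T^i}-(\mathbf q\cdot\mathbf n_T,S_{T^i}(\hat w))_{(\partial T)^i}+\delta_{i1}(\mathbf q\cdot\mathbf n_\Gamma,[\![w_T]\!])_{T^\Gamma}.$$
We have $\|\mathbf q\|_{T^i}\lesssim h_T^{k+2}$, and Lemma 4.3 gives $\|\mathbf q\|_{\partial(T^i)}\lesssim h_T^{k+3/2}$. This proves (5.2). ∎

### 5.2 Sharpness of the contrast factor

**Proposition 5.2 (Lower bound).** *Let $k\ge0$ and let $\Omega=(0,1)^2$ be meshed by squares of side $h$. There are a smooth closed curve $\Gamma_0$ and constants $c,h_0>0$ with the following property. For all $h\le h_0$ and all $\kappa_2/\kappa_1\ge h^{-1}$, there are a translate $\Gamma$ of $\Gamma_0$ and a solution $u$ with $M_1=0$ and $M_2\lesssim1$ such that, in setting (M),*
$$
\Big\{\sum_{\mathcal P}\kappa_i\|\nabla u_i-\mathbf G_{T^i}(\hat u_h;g_D)\|^2_{T^i}\Big\}^{1/2}\ge c\,h^{k+1}\big(h\kappa_2/\kappa_1\big)^{1/2}\kappa_2^{1/2}.
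$$

*Proof.* (1) *Geometry.* Let $\Gamma_0\subset\Omega$ be convex, with a horizontal segment at its bottom, and strictly convex elsewhere. Let $\Omega_1$ be the interior of the curve. Translate the curve vertically by less than $h$, so that the segment lies at height $\mu:=h\kappa_1/\kappa_2$ above a mesh line $\{y=y_0\}$. Choose consecutive cells $T_0,\dots,T_{N+1}$ crossed by the segment, with $N\simeq h^{-1}$. Their lower parts are the slivers
$$T_m^2=(x_m,x_m+h)\times(y_0,y_0+\mu).$$

(2) *Test function.* For $1\le m\le N$, let $L_m(x)$ be the Legendre polynomial of degree $k+1$ mapped to $(x_m,x_m+h)$, with signs chosen so that consecutive $L_m$ agree at their common endpoint. Set $w_{T_m^1}=w_{T_m^2}:=L_m$. On the vertical sub-faces of these cells, take the traces $\pm1$. All other components of $\hat w$ are zero.

The projection of $L_m$ on a horizontal edge vanishes. Hence, on $T_1,\dots,T_N$, all stabilization terms vanish and $\mathbf G_{T_m^i}(\hat w)=\nabla L_m$. The only other cells that contribute to $\|\hat w\|_h$ are $T_0$ and $T_{N+1}$. All the sub-cells involved are rectangles, so scaling shows that each cell contributes $\lesssim\kappa_1+\kappa_2\mu/h=2\kappa_1$. Therefore,
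$$\sum_{\mathcal P}\kappa_i\|\mathbf G_{T^i}(\hat w)\|_{T^i}^2\lesssim\kappa_1h^{-1},\qquad s_h(\hat w,\hat w;0)\lesssim\kappa_1.\tag{5.5}$$

(3) *Exact solution.* Fix a nonzero $\beta_1\in C_c^\infty(0,1)$ with $\beta_1\ge0$, and $\beta_2\in C_c^\infty(-1,1)$ with $\beta_2'(0)=1$. Set $u_1:=0$ and
$$u_2:=h^{k+2}\beta_2\Big(\frac{y-y_0}h\Big)\sum_{m=1}^N\beta_1\Big(\frac{x-x_m}h\Big)L_m(x),$$
and define the data by (2.1). Then $M_2\lesssim1$. In (3.3) with $\boldsymbol\tau=\mathbf 0$, only the bottom edges of the slivers contribute, and
$$|\Phi(\hat w)|=\kappa_2h^{k+1}\sum_{m=1}^N\int_{x_m}^{x_m+h}\beta_1\Big(\frac{x-x_m}h\Big)L_m(x)^2\,dx\gtrsim\kappa_2h^{k+1}.$$

(4) *Conclusion.* Let $X$ be the gradient error in the statement. By (4.7) and (5.5),
$$\kappa_2h^{k+1}\lesssim X\,(\kappa_1/h)^{1/2}+\kappa_1^{1/2}\,\mathcal E(\hat u_h).$$
Since $h\kappa_2/\kappa_1\ge1$, Theorem 5.1 gives $\kappa_1^{1/2}\mathcal E(\hat u_h)\lesssim\kappa_2h^{k+3/2}$. For small $h$, this term is absorbed by the left-hand side, and the claim follows. ∎

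In this example, a sliver of the better conductor receives a flux of degree $k+1$ that it cannot pass through a face of degree $k$. Setting (E) removes this obstruction.

## 6 Proofs

We now prove the lemmas of Section 4.1. All polynomials have degree at most $k+1$.

### 6.1 Sub-cells as subgraphs and the weighted trace inequality

Write the reference cell as
$$\hat T=\{(x,z):x\in B,\ 0<z<b(x)\}.$$
Here either $B$ is the unit simplex of $\mathbb R^{d-1}$ and $b=1-\sum_jx_j$, or $B$ is the unit cube and $b=1$. For every oriented edge $\mathbf a$ of a cell $T$, there is an affine bijection $A:\hat T\to T$ that maps the edge $\{x=0\}$ to $\mathbf a$, with $\partial_zA=\mathbf a$. The faces of $T$ containing this edge correspond to points with $x\in\partial B$. By shape-regularity, $|A'|\lesssim h_T$ and $|(A')^{-1}|\lesssim h_T^{-1}$.

Let $T$ be cut. Call an edge *steep* if $|\boldsymbol\nu_T\cdot\mathbf a|\ge2\lambda_0|\mathbf a|$. The width of $T$ in the direction $\boldsymbol\nu_T$ is at least $2\varrho h_T$ and at most $d\max_{\mathbf a}|\boldsymbol\nu_T\cdot\mathbf a|$. Hence $T$ has a steep edge if $\lambda_0\le\varrho/d$.

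Set $\varphi:=\varphi_T$ if $i=1$ and $\varphi:=-\varphi_T$ if $i=2$, so that $T^i=T\cap\{\varphi<0\}$. Take any steep edge $\mathbf a$, oriented so that $\varphi$ increases along it. The function $\varphi\circ A$ has Lipschitz constant $\lesssim h_T$ and increases in $z$ at a rate at least $\lambda_0|\mathbf a|\gtrsim h_T$. Its zero set is therefore the graph of a function $\gamma_0$ with Lipschitz constant $\lesssim1$. With $\gamma:=\max(0,\min(b,\gamma_0))$,
$$K:=A^{-1}(T^i)=\{(x,z):x\in B,\ 0<z<\gamma(x)\}.\tag{6.1}$$
Here $0\le\gamma\le1$, and $\gamma$ is $L$-Lipschitz with $1\le L\lesssim1$.

Let $\omega:=\{x\in B:\gamma(x)>0\}$. Up to null sets, $\partial K$ consists of the base $\omega\times\{0\}$, the graph of $\gamma$ over $\omega$, and the lateral part $\{x\in\partial B,\ 0<z<\gamma(x)\}$. Set
$$m(v)(x):=\sup_{0\le z\le\gamma(x)}|v(x,z)|,\qquad|v|_*^2:=\int_\omega m(v)^2\,dx.$$
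The $L^2$-norms of $v$ on $K$, on the base and on the graph are all $\lesssim|v|_*$. For a polynomial $q$, norm equivalence on each vertical segment gives
$$\int_\omega\gamma^2m(q)^2\,dx\lesssim\int_Kz\,q^2.\tag{6.2}$$

To handle the lateral part, associate with each $x\in\overline B$ such that $\gamma(x)>0$ the set
$$Q(x):=\Big\{y\in B:|y-x|<\frac{\gamma(x)}{2L}\Big\}\times\Big(\frac{\gamma(x)}4,\frac{\gamma(x)}2\Big).$$
For $(y,z)\in Q(x)$, we have $\frac12\gamma(x)\le\gamma(y)\le\frac32\gamma(x)$ and $|x-y|\le\gamma(y)$. Since $B$ is a fixed convex set,
$$Q(x)\subset K,\qquad Q(x)\text{ contains a ball of radius}\gtrsim\gamma(x).\tag{6.3}$$
Norm equivalence for polynomials on balls of comparable radii yields
$$\sup\{q(X)^2:|X-(x,0)|\le\gamma(x)\}\lesssim\gamma(x)^{-d}\|q\|_{Q(x)}^2.\tag{6.4}$$
For fixed $(y,z)\in K$, the points $x\in\partial B$ with $(y,z)\in Q(x)$ form a set of $(d-2)$-dimensional measure $\lesssim\gamma(y)^{d-2}$. By (6.4) and Fubini's theorem,
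$$\int_{\partial B}\gamma^2m(q)^2\lesssim\|q\|_K^2,\qquad\int_{\partial B}\gamma\,m(q)^2\lesssim\int_K\frac{q^2}\gamma\le|q|_*^2.\tag{6.5}$$
The second bound controls the lateral trace. Hence
$$\|q\|_{\partial K}\lesssim|q|_*\qquad\text{for all polynomials }q.\tag{6.6}$$
Applying (6.6) to $z\,q$ with $q\in\mathbb P^k$, and using (6.2), we obtain the weighted trace inequality
$$\|z\,q\|_{\partial K}^2\lesssim\int_Kz\,q^2,\tag{6.7}$$
which is (1.2) in reference coordinates.

### 6.2 Proof of Lemma 4.1

We work on $K$. Let $\pi$ be the $L^2(\hat T)$-projection onto $\mathbb P^{k+1}$ and let $\eta:=v-\pi v$. Since $z>0$ in $K$, there is a unique $r\in\mathbb P^k$ such that
$$(z\,r,q)_K=(\eta,q)_K\qquad\forall q\in\mathbb P^k.$$
Set $Jv:=\pi v+z\,r$. This map is linear, preserves $\mathbb P^{k+1}$, and satisfies (4.1).

Taking $q=r$ and using (6.2) gives
$$\int_Kz\,r^2\le\int_\omega\gamma\,m(\eta)\,m(r)\,dx\lesssim|\eta|_*\Big(\int_Kz\,r^2\Big)^{1/2}.$$
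By (6.7) and $z\le1$, it follows that $\|z\,r\|_K+\|z\,r\|_{\partial K}\lesssim|\eta|_*$.

Extend $\eta$ boundedly to $H^t(\mathbb R^d)$. Since $t>\frac12$,
$$H^t(\mathbb R^d)\subset L^2(\mathbb R^{d-1};H^t(\mathbb R))\subset L^2(\mathbb R^{d-1};L^\infty(\mathbb R)),$$
so that $|\eta|_*\lesssim\|\eta\|_{H^t(\hat T)}$. The lateral part of $\partial K$ lies in $\partial\hat T$, where the usual trace theorem applies. Altogether,
$$\|v-Jv\|_K+\|v-Jv\|_{\partial K}\lesssim\|\eta\|_{H^t(\hat T)}\lesssim|v|_{H^t(\hat T)}$$
by the Bramble–Hilbert lemma [13]. Mapping back to $T$ proves (4.2). ∎

### 6.3 Proof of Lemma 4.2

Let $T$ be one of the two cells, and define $\varphi$ and the steep edges from $\varphi_T$ as in Section 6.1.

(1) Suppose that $F$ contains a steep edge (if $d=2$, that $F$ is steep). Use this edge in (6.1). Then $A^{-1}(F^i)$ lies in the lateral part of $\partial K$. By the Cauchy–Schwarz inequality and (6.5),
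$$\|q\|_{L^1(A^{-1}(F^i))}\le\int_{\partial B}\gamma\,m(q)\lesssim\|q\|_K .$$
Mapping back to $T$ gives (4.3).

(2) Suppose that no edge of $F$ is steep. Let $\boldsymbol\nu=\pm\boldsymbol\nu_T$ be the coefficient of the linear part of $\varphi$. By shape-regularity,
$$\boldsymbol\nu=\alpha\,\mathbf n_F+\boldsymbol\nu',\qquad\alpha\ge0,\qquad|\boldsymbol\nu'|\le C_0\lambda_0,$$
where $\mathbf n_F$ is a unit normal to $F$, $\boldsymbol\nu'$ is tangent to $F$, and $C_0=C_0(d,\varrho)$. We fix $\lambda_0\le\varrho/d$ such that $(C_0+1)\lambda_0<\varrho/4$. In particular, $\alpha\ge\frac12$.

Let $T_*$ be the adjacent cell on the side of $-\mathbf n_F$, and let $X\in F^i$, so that $\varphi(X)<0$. The cell $T_*$ contains a ball of radius $\varrho h_{T_*}$. Every point $Y$ in the concentric ball of half the radius satisfies $\mathbf n_F\cdot(Y-X)\le-\varrho h_{T_*}/2$ and $|Y-X|\le h_{T_*}$. Hence
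$$\varphi(Y)\le\varphi(X)-\tfrac14\varrho h_{T_*}+(C_0+1)\lambda_0h_{T_*}<0.$$
Thus $T_*^i$ is large, and (4.4) gives (4.3) for $T_*$. ∎

### 6.4 Proof of Lemma 4.3

We work on $K$, with $B=(0,1)$. Let $\Pi_K$ be the $L^2(K)$-projection onto $\mathbb P^k$. Assuming $|\psi|_{W^{k+1,\infty}(\hat T)}\le1$, we must show that $\|\psi-\Pi_K\psi\|_{\partial K}\lesssim1$. Set
$$\theta:=\min\Big\{\int_0^1\gamma\,p^2\,dx:\ p\text{ monic of degree }k+1\Big\}>0.$$
The minimizer $p_0$ is an orthogonal polynomial for the weight $\gamma$, so it has distinct zeros $x_0,\dots,x_k\in(0,1)$. We show that the approximation error on $K$ is $O(\theta^{1/2})$, and that polynomials of this size on $K$ are bounded on $\partial K$.

(1) *Approximation on $K$.* Let $p_j:=\prod_{l=j}^k(x-x_l)$ for $0\le j\le k$, and $p_{k+1}:=1$. Expand $\psi$ in $z$ about $z=0$ to order $k$. Replace each coefficient $\partial_z^j\psi(\cdot,0)$ by its Lagrange interpolant at $x_j,\dots,x_k$. This gives $P\in\mathbb P^k$ with
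$$|\psi-P|\lesssim\sum_{j=0}^{k+1}z^j|p_j(x)|\lesssim1\quad\text{on }\hat T.\tag{6.8}$$

Let $x\in\omega$. The horizontal side of $Q(x)$ has length $\gtrsim\gamma(x)$, so it contains a point $y$ at distance $\gtrsim\gamma(x)$ from all the zeros. Then $|y-x_l|\gtrsim\gamma(x)+|x-x_l|$ for every $l$. By (6.4),
$$\gamma(x)^{2j}p_j(x)^2\lesssim p_0(y)^2\lesssim\gamma(x)^{-2}\|p_0\|_{Q(x)}^2.$$
Multiply by $\gamma(x)$ and integrate over $\omega$. A point $(y',z)$ belongs to $Q(x)$ only for $x$ in a set of length $\lesssim\gamma(y')$, on which $\gamma(x)\simeq\gamma(y')$. Hence
$$\int_0^1\gamma^{2j+1}p_j^2\,dx\lesssim\|p_0\|_K^2=\theta,$$
and (6.8) gives $\|\psi-P\|_K^2\lesssim\theta$.

(2) *A one-dimensional bound.* Let $r$ be a nonzero univariate polynomial of degree at most $k$, and let $R:=\sup_{(0,1)}|r|$. We claim that
$$\theta R^2\le C_1\int_0^1\gamma\,r^2\,dx,\qquad C_1=C_1(k).\tag{6.9}$$
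Factor $r=c\prod_l(x-a_l)$ over $\mathbb C$. If $|a_l|>2$, then $|x-a_l|\simeq|a_l|$ on $(0,1)$. Consequently,
$$R\prod_{|a_l|\le2}|x-a_l|\lesssim|r(x)|\quad\text{on }(0,1).$$
Let $p$ be the product of the factors $x-\operatorname{Re}a_l$ with $|a_l|\le2$, multiplied by the power of $x$ that makes its degree $k+1$. Then $p$ is monic and $R|p|\lesssim|r|$ on $(0,1)$. The definition of $\theta$ gives (6.9).

(3) *Bound on $\partial K$.* Write
$$\Pi_K(P-\psi)=P-\Pi_K\psi=\sum_{j=0}^kz^jr_j(x),\qquad R_j:=\sup_{(0,1)}|r_j|.$$
By Step (1) and norm equivalence on each vertical segment,
$$\int_0^1\gamma^{2j+1}r_j^2\,dx\lesssim\theta\qquad(0\le j\le k).\tag{6.10}$$
Apply (6.9) to $r_j$, and split the integral according to whether $\gamma\le\theta/(2C_1)$ or not. Using (6.10) on the second part gives
$$\theta R_j^2\le\tfrac12\theta R_j^2+C\theta^{1-2j},\qquad\text{so that}\qquad\theta^{2j}R_j^2\lesssim1.$$
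Splitting once more, now at $\gamma=\theta$,
$$\int_\omega\gamma^{2j}r_j^2\,dx\le\theta^{2j}R_j^2+\theta^{-1}\int_0^1\gamma^{2j+1}r_j^2\,dx\lesssim1.$$
Thus $|P-\Pi_K\psi|_*\lesssim1$, and (6.6) gives $\|P-\Pi_K\psi\|_{\partial K}\lesssim1$. By (6.8), we also have $\|\psi-P\|_{\partial K}\lesssim1$. The triangle inequality and scaling complete the proof. ∎
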